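# Nash Tariffs in Gravity Models of Trade: Existence, Non-Existence and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of a trade war is commonly measured at a Nash equilibrium of the tariff game in a many-country gravity model, although no general theorem guarantees that such an equilibrium exists. We settle the question for the basic Armington and Eaton–Kortum model with $N$ countries and trade elasticity $\theta>0$. A pure-strategy equilibrium with finite tariffs exists for all country sizes and trade costs if and only if $N=2$, or $N=3$ and $\theta\le1$. In every other case an open set of economies has none, even though the first-order conditions always have a solution. When trade costs are high, symmetric costs give a unique equilibrium for every $N$ and $\theta$, while asymmetric costs may give none.

*Keywords:* trade wars, optimal tariffs, gravity, Perron–Frobenius theory, connected graphs

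*JEL classification:* C62, C72, F13

## 1. Introduction

Nash tariffs are the usual benchmark for a world without trade agreements. They are used to measure the cost of a trade war, and they serve as the threat point in models of trade negotiations. Ossa (2014), for example, estimates that they would average 63 percent. Lashkaripour (2021) evaluates a global tariff war among 44 countries, and Pujolas and Rossbach (2024) study tariff wars with trade deficits. Such calculations use extensions of the gravity model of Eaton and Kortum (2002) and Anderson and van Wincoop (2003). The tariffs are found by iterating numerical best responses or by solving first-order conditions.

The theory of tariff retaliation begins with Johnson (1953). If prohibitive tariffs are allowed, autarky is an equilibrium (Dixit, 1987), so the real question is whether there is an equilibrium with trade. Kuga (1973) obtains one in mixed strategies over finitely many tariff rates. Otani (1980) obtains one in pure strategies under convexity assumptions on the opportunities that governments perceive. For two countries, Gros (1987) derives the optimal tariff under CES demand and Syropoulos (2002) studies the role of size. Wong (2004) relates existence and its failure to the shape of the offer curves. The closest result to ours is that of Chattopadhyay and Mitka (2019), who prove existence in pure strategies with many countries and two goods.

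A gravity model has as many goods as countries. A government that changes one tariff therefore redirects trade among all its partners, and its objective need not be quasi-concave. To our knowledge, neither a general existence theorem nor a counterexample has been available for this model with three or more countries.

We obtain four results. (i) The first-order conditions say that each country's tariffs form a Perron vector, and they have a solution in every connected economy. (ii) With three countries and $\theta\le1$, best responses are unique and a Nash equilibrium exists. (iii) With three countries and any $\theta>1$, and with four or more countries and any $\theta>0$, an open set of economies with identical preferences has no equilibrium. (iv) With high symmetric trade costs there is exactly one equilibrium, and symmetry cannot be dropped from this statement.

Section 2 sets out the model. Section 3 describes the equation systems for wages and optimal tariffs. Section 4 contains the theorems and their proofs, and Section 5 concludes. Appendix A states the published results that the proofs use.

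## 2. Notation and Basic Concepts

Countries are labelled $0,\dots,N-1$. The trade elasticity is $\theta>0$. We write $\sigma=1+\theta$ and $\rho=\theta/\sigma$, so that $1-\rho=1/\sigma$ and $1/\rho=1+1/\theta$. In a double subscript the seller comes first.

### 2.1 The Gravity Economy

Country $j$ owns $L_j$ units of good $j$, whose price $w_j$ we call its wage. It buys $c_{ij}$ units of good $i$. In a *standard economy* its utility is $\sum_i b_i(c_{ij}/\tau_{ij})^\rho$, with common taste weights $b_i>0$ and finite iceberg costs $\tau_{ij}\ge\tau_{jj}=1$. The Eaton–Kortum model without intermediate inputs has the same equilibrium conditions and welfare rankings.

Put $n_j=1/L_j$ and $a_{ij}=L_j(b_i/b_j)^\sigma\tau_{ij}^{-\theta}$ for $i\ne j$. Let $e_j=L_j-c_{jj}$ denote exports. After an increasing affine transformation, utility is

$$u_j=\frac{(1-n_je_j)^\rho-1}{\rho n_j}+\frac1\rho\sum_{i\ne j}a_{ij}^{1/\sigma}c_{ij}^\rho. \tag{1}$$

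### 2.2 Large Countries and Connectedness

In the proofs we allow any $a_{ij}\ge0$ and $n_j\ge0$. If $n_j=0$, country $j$ is called *large*, and the first term of (1) is read as its limit $-e_j$. A pair $(i,j)$ with $a_{ij}>0$ is a *link*. An economy $(a,n)$ is *connected* if its links form a strongly connected directed graph. It is *regular* if all $a_{ij}$ and $n_j$ are positive. Standard economies are regular, and all economies below are connected.

### 2.3 The Tariff Game

Government $j$ chooses a gross tariff $t_{ij}\in(0,\infty)$ on each partner $i$, with $t_{jj}=1$, and rebates the revenue. Write $K_{ij}=a_{ij}t_{ij}^{-\sigma}$, and let $l_j=1-n_je_j$ be the domestic share. Consumer optimization gives

$$c_{ij}=K_{ij}l_j\Big(\frac{w_j}{w_i}\Big)^\sigma,\qquad e_j=l_j\sum_{i\ne j}K_{ij}\Big(\frac{w_j}{w_i}\Big)^\theta,\qquad \frac1{l_j}=1+n_j\sum_{i\ne j}K_{ij}\Big(\frac{w_j}{w_i}\Big)^\theta. \tag{2}$$

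Let $X_{ij}=w_ic_{ij}$. Since $w_je_j=\sum_{i\ne j}X_{ij}$, markets clear exactly when trade is balanced:

$$\sum_{i\ne k}X_{ik}=\sum_{j\ne k}X_{kj}\qquad(k=0,\dots,N-1). \tag{3}$$

The payoff of government $j$ is $u_j$ at the solution of (3). A *Nash equilibrium* always means a pure-strategy equilibrium of this game.

## 3. Equation Systems for Wages and Tariffs

### 3.1 The Wage System

Define the shares $\lambda_{ij}=n_jX_{ij}/w_j$ for $i\ne j$ and $\lambda_{jj}=l_j$. They sum to one over $i$. Differentiating (2) in a direction $x=d\log w$ gives

$$d\log c_{ij}=x_j+\theta\sum_k\lambda_{kj}x_k-\sigma x_i,\qquad w_j\,de_j=\theta l_j\sum_{i\ne j}X_{ij}(x_j-x_i). \tag{4}$$

The next lemma is familiar for regular economies (compare Alvarez and Lucas, 2007). We also need it with missing links and large countries. As in Hajargasht and Rao (2018, Theorem 3), we apply a nonlinear eigenvalue theorem and then add up the equations to show that the eigenvalue is one.

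**Lemma 1.** *System (3) has a positive solution, unique up to scale. Relative wages and payoffs are smooth functions of $(t,a,n)$.*

*Proof.* By (4), the excess demand $z_j=\sum_{k\ne j}c_{jk}-e_j$ is strictly decreasing in $w_j$ and nondecreasing in the other wages. It is positive for small $w_j$ and negative for large $w_j$. Let $F_j(w)$ be the value of $w_j$ at which it vanishes. Then $F$ is order-preserving and homogeneous of degree one. If $a_{jk}>0$, then $F_j\to\infty$ as $w_k\to\infty$. By A.1, $F(w)=\mu w$ for some positive $w$. Every $z_j(w)$ has the sign of $\mu-1$, and $\sum_jw_jz_j=0$. Hence $\mu=1$.

The Jacobian of $z$ in log wages is an irreducible generator in the sense of A.2, and so is its average along a segment. Two solutions therefore differ by a constant in logs. Smoothness follows from A.2 and the implicit function theorem. For payoffs, note that $a_{ij}^{1/\sigma}c_{ij}^\rho=a_{ij}t_{ij}^{-\theta}l_j^\rho(w_j/w_i)^\theta$. ∎

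If the tariffs of country $j$ are at least one, then (2) and $c_{ij}\le e_i$ give

$$e_j=l_j^{1/\sigma}\sum_{i\ne j}K_{ij}^{1/\sigma}c_{ij}^\rho\le l_j^{1/\sigma}\sum_{i\ne j}a_{ij}^{1/\sigma}e_i^\rho. \tag{5}$$

### 3.2 The Optimal Tariff System

Fix a country $h$ and the tariffs of the others. At wages $w$, the other countries offer $h$ the net trades

$$q_i(w)=e_i-\sum_{j\ne h,i}c_{ij}\quad(i\ne h),\qquad q_h(w)=-\sum_{j\ne h}c_{hj}.$$

These satisfy $\sum_iw_iq_i=0$. Call $w$ *attainable* if $1+n_hq_h>0$, if $q_i>0$ for every link $(i,h)$, and if $q_i=0$ for all other $i\ne h$.

These are exactly the equilibrium wages that $h$ can bring about. It does so by setting, on its links,

$$t_{ih}=\frac{w_h}{w_i}\Big(\frac{a_{ih}(1+n_hq_h)}{q_i}\Big)^{1/\sigma}.$$

We may thus regard $h$ as choosing wages. If all $a_{ih}$ are positive, the map from its tariffs to attainable relative wages is a diffeomorphism. Its marginal utility of $q_i$ is $l_h^{-1/\sigma}t_{ih}w_i/w_h$ for every $i$, including $i=h$.

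At the equilibrium for a profile $t$, let $G_{ik}=-w_i\,\partial q_i/\partial\log w_k$. The rows of $G$ sum to zero. For $i\ne k$, (4) gives

$$G_{ik}=X_{ik}\mathbf 1_{k\ne h}+\theta S_{ik},\qquad S_{ik}=l_kX_{ik}\mathbf 1_{k\ne h}+l_iX_{ki}\mathbf 1_{i\ne h}+\sum_{j\ne h,i,k}X_{ij}\lambda_{kj}, \tag{6}$$

and $S$ is symmetric. A link $(i,k)$ with $k\ne h$ makes both $G_{ik}$ and $G_{ki}$ positive. Every country can be reached from $h$ along such links, so $G$ is irreducible.

By A.2 there is a unique positive vector $s$ with $s^\top G=0$ and $s_h=1$. We denote it by $\Psi_h(t)$. It is smooth in $(t,a,n)$.

To write out its equations, put $\bar s_j=\sum_i\lambda_{ij}s_i$ and

$$f_{ij}=X_{ij}(\sigma s_i-\theta\bar s_j)\quad(j\ne h),\qquad f_{ih}=0.$$

By (4), $s^\top Gx=\sum_{i\ne j}f_{ij}(x_j-x_i)$. Hence $s^\top G=0$ is equivalent to

$$\sum_{i\ne k}f_{ik}=\sum_{j\ne k}f_{kj}\qquad(k=0,\dots,N-1). \tag{7}$$

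For a large country, $\bar s_j=s_j$.

Part (i) of the next lemma is the classical first-order condition for optimal tariffs (Graaff, 1949; Bond, 1990).

**Lemma 2.** *(i) If $t_{\cdot h}$ is a best response, it agrees with $\Psi_h(t)$ on the links into $h$.*

*(ii) For every $t$, the entries of $\Psi_h(t)$ lie between $1$ and $(1+1/(\theta\underline l))^{N-1}$, where $\underline l=\min_{j\ne h}l_j$.*

*Proof.* (i) Any proper subset of the rows of $G$ is linearly independent, so Lagrange's rule applies to the constraints $q_i=0$. It gives a left null vector of $G$ that equals $t_{ih}$ on the links and equals one at $h$. This vector is $\Psi_h(t)$.

(ii) Let $R$ be a nonempty set of countries with $h\notin R$. All sums below run over $k\in R$ and $i\notin R$. Adding the equations $(s^\top G)_k=0$ over $R$ gives

$$\sum s_kG_{ki}=\sum s_iG_{ik}.$$

By (3) and (6),

$$\theta\sum S_{ik}\le\sum G_{ki}\le\sum G_{ik}\le(\theta+1/\underline l)\sum S_{ik}.$$

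The choice $R=\{k:s_k<1\}$ would contradict these relations, so $s\ge1$. The choices $R=\{k:s_k\ge v\}$ with $v>1$ show that consecutive distinct values of $s$ have ratio at most $1+1/(\theta\underline l)$. ∎

We call $t$ *stationary* if $t_{\cdot h}=\Psi_h(t)$ for all $h$. Tariffs on missing links affect nothing, so we may take every Nash equilibrium to be stationary.

## 4. Existence Theorems for Nash Tariffs

### 4.1 An Existence Theorem for the First-Order Conditions

**Theorem 1.** *(i) There is a number $\bar t$, depending only on $N$, $\theta$ and upper bounds for $a$ and $n$, such that $1\le\Psi(t)\le\bar t$ whenever $t\ge1$. A stationary profile exists, and every stationary profile satisfies $1\le t\le\bar t$.*

*(ii) For fixed $N$ and $\theta$, the economies without a Nash equilibrium form an open subset of the connected economies.*

*Proof.* (i) Let $\Lambda=\max_j\sum_{i\ne j}a_{ij}^{1/\sigma}$. If $t\ge1$, then (5) gives $\max_je_j\le\Lambda^\sigma$, and hence $1-l_j\le n_j\Lambda^\sigma l_j^{1/\sigma}$. This bounds every $l_j$ away from zero. Now apply Lemma 2(ii) and Brouwer's theorem.

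(ii) Consider a convergent sequence of economies that have Nash equilibria. By (i), a subsequence of these equilibria converges. By Lemma 1, its limit is a Nash equilibrium of the limit economy. ∎

### 4.2 A Necessary and Sufficient Condition for Existence

**Theorem 2.** *Fix $N\ge2$ and $\theta>0$. Every standard economy has a Nash equilibrium if and only if*

$$N=2,\qquad\text{or}\qquad N=3\ \text{ and }\ \theta\le1. \tag{8}$$

*Under (8), every regular economy has one. If (8) fails, a nonempty open set of standard economies has none.*

Three remarks help to interpret the statement.

- By Theorem 1, the counterexamples still have solutions to the first-order conditions. At each of them some government gains by deviating.
- Import subsidies play no role. In a regular economy best responses exist and are at least one (Lemmas 2 and 3), so restricting strategies to $t\ge1$ leaves the equilibria unchanged.
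- The case $N=2$ belongs to the two-country literature cited above. It is included to complete the classification.

Sufficiency rests on two lemmas.

**Lemma 3.** *In a regular economy, every country has a best response to any tariffs of the others.*

*Proof.* Normalize $w_h=1$. Consider the wages for which $1+n_hq_h\ge0$ and $q_i\ge0$ for $i\ne h$. Let $\underline w$ be the smallest wage. Apply $c_{ij}\le L_i$ to the cheapest good $i$. By (2), every foreign wage is at most a constant times $\underline w$.

If $\underline w\to0$, then $q_h=O(\underline w^\sigma)$. Since $\sum_i w_iq_i=0$, it follows that $q\to0$ and $u_h\to0$. Free trade gives $u_h>0$. Hence $u_h$ attains a maximum on this set.

Suppose that $h$ consumes nothing of some goods at the maximum. Its budget constraint implies that it consumes at least one good. The range of $G$ is the hyperplane orthogonal to a positive vector, so some direction raises all the zero quantities at once. A step of size $\epsilon$ gains an amount of order $\epsilon^\rho$ and loses $O(\epsilon)$, which is a contradiction. The maximizer is therefore attainable. ∎

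**Lemma 4.** *Let the economy be regular and let (8) hold. If $t_{\cdot h}=\Psi_h(t)$, then the Hessian of $u_h$ in its own tariffs is negative definite.*

*Proof.* Take $h=0$ and write $t_i=t_{i0}$. Put $Y_j=w_jL_j$ and $X_{jj}=l_jY_j$, and define $f_{jj}$ by the same formula as $f_{ij}$. Then $\sum_if_{ij}=Y_j\bar t_j$ for $j\ne0$.

At a critical point we may compute the Hessian in log wages. Take a direction $x\ne0$ with $x_0=0$. For a fixed buyer $j\ne0$, put $d_i=x_i-\sum_k\lambda_{kj}x_k$ and $v=\sum_k\lambda_{kj}d_k^2$. For all $i$, including $i=j$,

$$(\log c_{ij})'=d_j-\sigma d_i,\qquad(\log c_{ij})''=-\theta^2v.$$

Define

$$Q_{ij}=(x_i-x_j)^2+\theta\sum_k\lambda_{kj}(x_i-x_k)^2=(d_i-d_j)^2+\theta d_i^2+\theta v.$$

Expanding and using $\sum_i\lambda_{ij}d_i=0$ gives

$$\sum_it_iw_ic_{ij}''=\sum_it_iX_{ij}\big[(d_j-\sigma d_i)^2-\theta^2v\big]=\sum_if_{ij}Q_{ij}.$$

Up to a constant, $q_i=-\sum_{j\ne0}c_{ij}$, where the sum includes own consumption. So $u_0''$ is a negative multiple of

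$$H=\sum_{j\ne0}\sum_if_{ij}Q_{ij}+\sum_i\frac{t_i(Gx)_i^2}{\sigma X_{i0}}. \tag{9}$$

We must show that $H>0$. If $N=2$, then $f_{01}=0$ by (7), so $f_{11}>0$ and $H>0$.

Let $N=3$ and $\theta\le1$.

*Signs.* By (7), $f_{01}+f_{02}=0$. Label the countries so that $f:=f_{01}\ge0$. Then $\theta\bar t_1\le\sigma$, and $t_i\ge1$ gives $f_{11},f_{21}\ge0$. Also $f_{12}=f+f_{21}$ by (7). Therefore

$$Y_2\bar t_2=f_{21}+f_{22}\le\sigma t_2(X_{21}+X_{22})\le\sigma t_2Y_2.$$

Since $\theta\le1$, this gives $f_{22}\ge0$. Write $p=\lambda_{02}$, $l=l_2$, $k=\theta l<1$ and $m=(1-l)/p\ge1$. Then

$$f=pY_2(\theta\bar t_2-\sigma)<\theta p\,(f_{21}+f_{22}). \tag{10}$$

*Curvature of utility.* Put $y=x_1$, $\Delta=x_2-x_1$ and $z=m\Delta$. Suppose $y\Delta>0$. By (6), $G_{20}\ge kX_{02}$ and $G_{21}\ge kX_{12}$, so

$$|(Gx)_2|=G_{20}|x_2|+G_{21}|\Delta|\ge kpY_2|y+z|.$$

Moreover $X_{20}\le(1-l)Y_2$, and $\sigma t_2lY_2=f_{22}+kY_2\bar t_2\ge(1+k)f_{22}$. Using $\sigma\le2$ and $(y+z)^2\ge4yz$, we obtain

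$$\frac{t_2(Gx)_2^2}{\sigma X_{20}}\ge\theta pf_{22}\,\frac{k(1+k)(y+z)^2}{\sigma^2m}\ge\theta pf_{22}\,k(1+k)\,y\Delta.$$

*Collecting terms.* We have $Q_{01}\ge y^2$, $Q_{21}\ge\Delta^2$ and $Q_{12}\ge\Delta^2+\theta py^2$. Hence $H\ge f\mathcal A+f_{21}\mathcal B+f_{22}\mathcal C$, where

$$\begin{aligned}\mathcal A&=y^2+Q_{12}-Q_{02}=\theta(2p-1)y^2-2(1+k)y\Delta,\\ \mathcal B&=2\Delta^2+\theta py^2,\\ \mathcal C&=Q_{22}+\theta pk(1+k)(y\Delta)_+,\qquad Q_{22}=\theta p\,(y^2+2y\Delta+m\Delta^2).\end{aligned}$$

Both $\mathcal B$ and $\mathcal C$ are positive. Since $\theta\le1$,

$$\mathcal A+\frac{\mathcal B}{\theta p}\ge2\theta py^2-4|y\Delta|+\frac{2\Delta^2}{\theta p}\ge0.$$

Since $m(1-\theta+2\theta p)\ge1-k$,

$$m\Big(\mathcal A+\frac{\mathcal C}{\theta p}\Big)\ge(1-k)y^2-k(1-k)(yz)_++z^2\ge0.$$

Thus $\mathcal A\ge-\min(\mathcal B,\mathcal C)/(\theta p)$, and (10) gives $H>0$. ∎

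*Proof of Sufficiency in Theorem 2.* Fix the tariffs of the countries other than $h$ in $[1,\bar t]$. Inequality (5), with $e_i\le L_i$, bounds their domestic shares from below whatever $h$ does. So $\Psi_h$ maps the open orthant of $h$'s tariffs into a compact subset of it.

The gradient of $u_h$ in log wages is a negative multiple of $G^\top t_{\cdot h}=G^\top(t_{\cdot h}-\Psi_h)$. By A.2 and the diffeomorphism of Section 3.2, its gradient in tariffs therefore has the form $E\,(t_{\cdot h}-\Psi_h)$. Here $E$ is a continuous nonsingular matrix function, so $\det E$ has constant sign.

At a fixed point of $\Psi_h$ the Hessian is $E(I-\Psi_h')$, and it is negative definite by Lemma 4. All fixed points thus have the same index. By A.3 there is exactly one, and by Lemmas 2 and 3 it is the unique best response.

This response lies in $[1,\bar t]^{N-1}$ by Theorem 1. It has a closed graph and is therefore continuous. Brouwer's theorem gives a Nash equilibrium. ∎

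### 4.3 Non-Existence with Three Countries

In the next economy, country 0 pays for good 2 either directly or through country 1. Its payoff can have two peaks. At either peak, the tariff chosen by country 2 moves the comparison in favour of the other.

**Lemma 5.** *For every $\theta>1$, some connected three-country economy with $n_0=0$ and $a_{21}=0$ has no Nash equilibrium.*

*Proof.* Let $n_0=0$, $n_1=n_2=1$, $a_{21}=0$ and

$$a_{01}=1/\epsilon,\quad a_{02}=\rho^{-\sigma},\quad a_{12}=\rho^{-\sigma}\bar k^\theta,\quad a_{10}=(A/\gamma)^\sigma,\quad a_{20}=\gamma^{-\sigma}.$$

We choose $A$, $\bar k$, $\gamma$ and $\epsilon$ in that order. Normalize $w_0=1$.

*Step 1: tariffs and payoffs.* Let $\beta=c_{12}/e_1$. For $h=2$, system (7) reads $f_{20}=0$ and $f_{01}=f_{10}$. At a stationary profile, therefore,

$$t_{02}=\frac1\rho,\qquad t_{12}=\frac1\rho\Big(1+\frac{\beta}{\theta l_1+\sigma(1-\beta)}\Big). \tag{11}$$

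Thus $K_{02}=1$ and $K_{12}=k^\theta$, where $k=\bar k(\rho t_{12})^{-1/\rho}$.

Given these tariffs, use the coordinates $\omega=w_1/k$ and $\xi=l_2(w_2/\omega)^\sigma$. By (2), $c_{12}=\xi/k$ and $c_{02}=\xi\omega^\sigma$. The share $l_2$ is the solution $l=l(\xi,\omega)$ of

$$(1-l)\,l^{-1/\sigma}=\xi^\rho(1+\omega^\theta).$$

Positive pairs $(\xi,\omega)$ correspond one to one with positive pairs $(w_1,w_2)$. The payoff of country 0 satisfies

$$\gamma u_0=\frac A\rho\Big(1-l_1-\frac\xi k\Big)^\rho+\frac{(1-l)^\rho}\rho-\gamma\big[k\omega(1-l_1)+\xi\omega^\sigma\big],\qquad l_1=\frac1{1+K_{01}w_1^\theta}. \tag{12}$$

Let $V_k(\xi,\omega)$ be this expression with $l_1$ replaced by zero, defined on $[0,k]\times[0,\infty)$.

*Step 2: a limit game.* Define

$$\kappa(\beta)=\Big(1+\frac\beta{\sigma(1-\beta)}\Big)^{-1/\rho},\qquad\varphi(l)=\frac{l(1-l)^\rho}{1+\theta l},\qquad g(\beta)=\beta(1-\beta)^{-1/\sigma}.$$

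The function $\kappa$ is strictly decreasing and $g$ is strictly increasing. Choose $\bar\beta,\bar l\in(0,1)$ so that $\beta\kappa(\beta)$ is strictly increasing on $[0,\bar\beta]$ and $\varphi$ is strictly increasing on $[0,\bar l]$. Choose $A$ with $A[1-(1-\bar\beta)^\rho]>1$.

The value $V_k(\sqrt k,0)$ does not depend on $\gamma$, and it tends to $(A+1)/\rho$ as $k\to\infty$. We can therefore choose $\bar k$ so that every maximizer of $V_k$ has $l<\bar l$, for all $\gamma$ and all $k\ge\bar k\kappa(\bar\beta)$.

A *limit equilibrium* is a triple $(\xi,\omega,k)$ such that $\beta=\xi/k\le\bar\beta$, $k=\bar k\kappa(\beta)$, and $(\xi,\omega)$ maximizes $V_k$. Call it *low* if $\omega=0$ and *high* otherwise. In both cases $0<\xi<k$, and the first-order condition in $\xi$ is

$$\theta\varphi(l)=Ag(\beta)+\gamma\xi\omega^\sigma. \tag{13}$$

*Step 3: no $\gamma$ admits both types.* Suppose that both exist, and mark them by $L$ and $H$. If $\beta_H\ge\beta_L$, then $\xi_H\ge\xi_L$ and $l_H<l_L$. The left side of (13) is then smaller at $H$ and the right side is larger, which is impossible. Hence $\beta_H<\beta_L$, so $\xi_H<\xi_L$ and $k_H>k_L$.

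Put $D(k)=V_k(\xi_H,\omega_H)-V_k(\xi_L,0)$. Optimality gives $D(k_L)\le0\le D(k_H)$. This contradicts

$$D'(k)=\frac Ak\big[g(\xi_H/k)-g(\xi_L/k)\big]-\gamma\omega_H<0.$$

*Step 4: some $\gamma$ admits neither type.* The set of $\gamma$ admitting a low equilibrium is closed in $(0,\infty)$, by compactness and continuity. It excludes small $\gamma$. Indeed, $\xi$ stays in a fixed compact subset of $(0,\infty)$, so a move to $\omega=1$ gains at least a fixed amount and costs at most $2\gamma\bar k$.

The derivative of $(1-l)^\rho/\rho$ with respect to $\log(1+\omega^\theta)$ is $\sigma\varphi(l)\le\sigma$. Comparing a high equilibrium with $(\xi,0)$ therefore gives

$$\gamma k\omega\le\min(\sigma\omega^\theta,\,1/\rho).$$

Because $\theta>1$, this keeps $\omega$ away from zero and infinity, locally uniformly in $\gamma$. It cannot hold for large $\gamma$. So the set of $\gamma$ admitting a high equilibrium is also a closed proper subset of $(0,\infty)$.

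Two disjoint closed proper subsets cannot cover an interval. Fix $\gamma$ outside both.

*Step 5: passage to the limit.* Suppose that Nash equilibria exist along a sequence $\epsilon\to0$. Since $e_1,e_2\le1$, inequality (5) gives $e_0\le(A+1)/\gamma$, and then a positive lower bound on $l_2$. By Lemma 2, $t_{01}$ is bounded. Hence $K_{01}\to\infty$, and $l_1\to0$ whenever $w_1$ stays away from zero.

Country 0 can deviate to small fixed values of $w_1$ and $w_2/w_1$. So $\liminf\gamma u_0\ge A/\rho$. By the choice of $A$, eventually $q_1>1-\bar\beta$. Consequently $\beta<\bar\beta$ and $l_1<\bar\beta$. It follows that $k\in[\bar k\kappa(\bar\beta),\bar k]$ and that $w_1\le e_0/(1-\bar\beta)$ is bounded.

Pass to a subsequence along which $(\xi,\omega,k,l_1)$ converges. In the limit $\omega l_1=0$, so the limit of (12) is at most $V_k(\xi,\omega)$, strictly so if $l_1>0$. Deviations to fixed points of $(0,k)\times(0,\infty)$ show that this limit is at least $\max V_k$. Thus $l_1=0$ and $(\xi,\omega)$ maximizes $V_k$. By (11) we have a limit equilibrium, contrary to the choice of $\gamma$. ∎

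### 4.4 Non-Existence with Four or More Countries

We now attach two countries, $B$ and $C$, to a given economy. Country 0 can either consume the exports of $B$ or let them go to $C$ and import from $C$. The second plan draws higher tariffs from both $B$ and $C$, and it is also the plan that those tariffs hurt more.

A *core* is a connected economy with $n_0=0$, with $a_{10}>0$, and with exactly one stationary profile. We write $T$ for the tariff $t_{10}$ at that profile.

**Lemma 6.** *For every $\theta>0$ there is a number $T^*$ with the following property. Any core with $T\ge T^*$ can be extended by two large countries to a connected economy without a Nash equilibrium.*

*Proof.* Normalize $w_0=1$, and let $\bar w$ be the wage $w_1$ at the stationary profile of the core. Add large countries $B$ and $C$ with the links

$$a_{0B}=a_{B0}=\epsilon,\qquad a_{BC}=\epsilon\delta^{\sigma+\theta},\qquad a_{1C}=\epsilon\bar w^\theta/T,\qquad a_{C0}=\epsilon(\alpha\delta^{-\theta})^\sigma.$$

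Write $y=w_B$, $r=w_C$, $v=\delta r/y$, $k=t_{0B}^{-\sigma}$, $k'=t_{BC}^{-\sigma}$ and $\eta=1/(T\delta^\sigma)$.

*Step 1: the limit $\epsilon\to0$.* Fix $\alpha$, $\delta$ and the core. Suppose that Nash equilibria exist along a sequence $\epsilon\to0$.

By Theorem 1 and its proof, tariffs and exports are bounded, and domestic shares stay away from zero. The inequalities $c_{ij}\le e_i$ on the links of the core then bound all wage ratios within the core. Balanced trade for $B$ and $C$ reads

$$ky^{\sigma+\theta}=t_{B0}^{-\sigma}+\delta^{\sigma+\theta}k'r^\sigma,\qquad r^{\sigma+\theta}\Big[\frac{\delta^{\sigma+\theta}k'}{y^\theta}+\frac{(\bar w/w_1)^\theta}{T\,t_{1C}^\sigma}\Big]=\Big(\frac{\alpha\delta^{-\theta}}{t_{C0}}\Big)^\sigma.$$

The second equation bounds $r$ above. The first then bounds $y$ above and below, and the second bounds $r$ below. All flows involving $B$ or $C$ are therefore $O(\epsilon)$.

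Pass to a convergent subsequence. The limits of (3) and (7) show that the tariffs within the core converge to its stationary profile. So $t_{10}\to T$ and $w_1\to\bar w$.

For $h=B$ or $h=C$, the equations (7) at the countries of the core converge to $s^\top G^0=0$. Here $G^0$ is the matrix (6) of the core with no country excluded. It is an irreducible generator, and constant vectors solve the equation by (3). So the limit of $s$ is constant on the core.

In the limit, define

$$\beta=\frac{c_{BC}}{e_B}=\frac{k'v^{\sigma+\theta}}{kr^\theta}=\frac{\delta^\theta k'v^\sigma}{ky^\theta}<1,\qquad\mu=\frac{X_{1C}}{X_{C0}}.$$

For $h=C$, the equations at $C$ and $B$ give

$$t_{1C}=\frac1\rho,\qquad t_{BC}=\frac1\rho\cdot\frac{\sigma+\theta(1-\beta)}{\theta+\sigma(1-\beta)}. \tag{14}$$

For $h=B$, the equations at $B$ and $C$ give

$$(1-\beta)t_{0B}+\beta s_C=\frac1\rho,\qquad(\sigma+\theta)s_C=\theta t_{0B}+\sigma(1-\mu+\mu t_{0B}). \tag{15}$$

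In particular $s_C\ge\theta t_{0B}/(\sigma+\theta)$. So $t_{0B}$, $s_C$ and $t_{BC}$ lie between one and a bound that depends only on $\theta$. Also $\mu=\eta\rho^\sigma r^\theta/(k'v^\theta+\eta\rho^\sigma r^\theta)$.

Country 0 may hold the wages of the core fixed and choose any $(y,r)$ with $\beta<1$. Among the core's net trades, this changes only $q_0$ and $q_1$, each by $O(\epsilon)$. The deviation is therefore attainable for small $\epsilon$. The marginal utility of $q_1$ tends to $T\bar w$. Dividing the change in payoff by $\epsilon$, we find that the limiting $(y,r)$ maximizes

$$\Pi=\underbrace{\frac1\rho\big(ky^\theta-\delta^\theta k'v^\sigma\big)^\rho-ky^\sigma}_{\Pi_B}+\underbrace{\frac\alpha\rho\big(k'v^\theta+\eta\rho^\sigma r^\theta\big)^\rho-\rho^\sigma r^\sigma}_{\Pi_C} \tag{16}$$

subject to $\beta<1$, with $k$ and $k'$ held fixed.

*Step 2: choice of $\alpha$.* Define

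$$P(k)=\max_{y\ge0}\Big[\frac{(ky^\theta)^\rho}\rho-ky^\sigma\Big],\qquad R(k,k')=\max_{\substack{r,v\ge0\\k'v^{\sigma+\theta}\le kr^\theta}}\Big[\frac\alpha\rho(k'v^\theta)^\rho-\rho^\sigma r^\sigma\Big].$$

The constraint in $R$ binds at every maximizer. With $p=\rho\theta^2/(\sigma+\theta)<\sigma$, direct maximization gives

$$P(k)=c_1k^{\rho/(1+\rho)},\qquad R(k,k)=c_2(\alpha k^\rho)^{\sigma/(\sigma-p)},$$

where $c_1,c_2>0$ depend only on $\theta$. The ratio $R(k,k)/P(k)$ is strictly increasing in $k$. We can therefore fix $\alpha$, depending only on $\theta$, so that

$$R(\rho^\sigma,\rho^\sigma)>P(\rho^\sigma),\qquad R(\rho^{2\sigma},\rho^{2\sigma})<P(\rho^{2\sigma}). \tag{17}$$

*Step 3: the limit $\delta\to0$.* We claim that for small $\delta$ and all $\eta\le\delta$, no maximizer of (16) satisfies (14) and (15). Otherwise take a sequence of such maximizers with $\delta\to0$, along which $k$ and $k'$ converge. Let $P$ and $R$ denote the values at their limits.

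Deviations with $y$ fixed and $r$ fixed and small give $\liminf\Pi\ge P$. Deviations with $(r,v)$ fixed give $\liminf\Pi\ge R$.

On the other hand, $\limsup\Pi_B\le P$, and

$$\Pi_C\le\text{const}\cdot(r^p+r^{\rho\theta})-\rho^\sigma r^\sigma.$$

So $r$ is bounded, and $\beta<1$ then bounds $v$. We may assume that both converge. There are two cases.

- Suppose $v\to0$. Then $\limsup\Pi_C\le0$, so $P\ge R$ and $\Pi_B\to P>0$. Thus $y$ stays away from zero and $\beta\to0$. By (14) and (15), both $k$ and $k'$ tend to $\rho^\sigma$. This contradicts the first inequality in (17).
- Suppose $v$ has a positive limit. Then $y=\delta r/v\to0$ and $\Pi_B\to0$. So $R\ge P$, and the limit of $(r,v)$ is a maximizer in the definition of $R$. Thus $\beta\to1$ and $\mu\to0$. By (14) and (15), both $t_{BC}$ and $t_{0B}$ tend to $\rho^{-2}$. This contradicts the second inequality in (17).

The claim follows. Fix such a $\delta$ and put $T^*=\delta^{-\sigma-1}$. If $T\ge T^*$, then $\eta\le\delta$, and Step 1 shows that there is no Nash equilibrium for small $\epsilon$. ∎

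We use two families of cores.

**(a) Two countries.** Take $n_0=0$, $n_1=1$ and $a_{01}=\rho^{-\sigma}$. System (7) gives $t_{01}=1/\rho$ and $t_{10}=1+1/(\theta l_1)$, where $l_1=1/(1+w_1^\theta)$. Balanced trade becomes

$$a_{10}=t_{10}^\sigma w_1^\sigma(1-l_1).$$

The right side increases strictly from $0$ to $\infty$ with $w_1$. So the stationary profile is unique, and $T\to\infty$ as $a_{10}\to\infty$.

**(b) A ring of large countries.** Take the links $(0,m),(m,m-1),\dots,(1,0)$. For every $h$, system (7) forces $f_{ij}=0$ on every link. Starting from $h$, the entries of $s$ therefore grow by the factor $1/\rho$ along each link. The stationary profile is unique, and $T=\rho^{-m}$.

*Proof of Necessity in Theorem 2.* Lemma 5 gives a connected economy without an equilibrium for $N=3$ and $\theta>1$. Lemma 6 with core (a) gives one for $N=4$ and every $\theta>0$.

To add a country, make it large and link it in both directions to country 0 only. Its trade with country 0 is balanced. Since country 0 is large, the other wage equations are unchanged, and $u_0$ acquires an additive term that depends only on the two new tariffs. An equilibrium of the enlarged game would restrict to one of the original game. This covers all remaining $N$.

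In each example, every directed cycle contains a large country or a missing link. By Theorem 1(ii), there is a nearby regular economy without an equilibrium in which the product of the numbers $n_ja_{ij}$ around every cycle is less than one.

Let $b_i^\sigma$ be the largest such product along a path starting at $i$, the empty path having product one. Then $b_i^\sigma\ge n_ja_{ij}b_j^\sigma$. Hence the costs defined by $\tau_{ij}^{-\theta}=n_ja_{ij}(b_j/b_i)^\sigma$ are at least one, and the economy is standard. By Theorem 1(ii), no nearby standard economy has an equilibrium either. ∎

### 4.5 Existence and Uniqueness under High Trade Costs

Given a standard economy, let $\mathcal E(M)$ be the economy obtained by multiplying every $\tau_{ij}$ with $i\ne j$ by $M$.

**Theorem 3.** *Let $\theta>0$.*

*(i) Suppose $\tau_{ij}=\tau_{ji}$ for all $i,j$. Then for any $N$, any endowments and any taste weights, $\mathcal E(M)$ has exactly one Nash equilibrium for all large $M$. All its tariffs on imports tend to $1+1/\theta$.*

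*(ii) For all large $N$, there are asymmetric costs such that $\mathcal E(M)$, with equal endowments and equal taste weights, has no Nash equilibrium for any large $M$.*

For large $M$, the costs in (ii) satisfy the triangle inequality, and all domestic shares are close to one whenever $t\ge1$. Neither property is therefore enough for existence.

*Proof.* By (1) and (2), the economies $(\epsilon a,n)$ and $(a,\epsilon n)$ define the same game, up to a rescaling of quantities and payoffs. So $\mathcal E(M)$ is equivalent to $(a,M^{-\theta}n)$, which converges to the economy $(a,0)$ in which all countries are large.

For (ii), apply Lemma 6 with core (b) and add countries as above. This gives an economy of large countries without an equilibrium. By Theorem 1(ii) we may make all $a_{ij}$ positive, and by rescaling we may make them at most one. Put $\tau_{ij}=a_{ij}^{-1/\theta}$ and $L_j=b_j=1$, and apply Theorem 1(ii) again.

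For (i), symmetry gives $a_{ij}/a_{ji}=\nu_j/\nu_i$ with $\nu_j=L_jb_j^{-2\sigma}$. Steps 1 to 3 concern the limit economy $(a,0)$.

*Step 1: the only stationary profile is $t^*$, with all tariffs on imports equal to $1/\rho$.* Let $t$ be stationary, and put $J_{ij}=X_{ij}-X_{ji}$. The matrix $J$ is antisymmetric and has zero row sums. Moreover

$$\frac{X_{ij}}{X_{ji}}=\frac{\nu_j}{\nu_i}\Big(\frac{w_j}{w_i}\Big)^{\sigma+\theta}\Big(\frac{t_{ji}}{t_{ij}}\Big)^\sigma.$$

Hence

$$0\le\sum_{i\ne j}J_{ij}\log\frac{X_{ij}}{X_{ji}}=-2\sigma\sum_{i\ne j}J_{ij}\log t_{ij}. \tag{18}$$

Fix $h$ and put $s=t_{\cdot h}$. By (7), $\sum_{i\ne j}f_{ij}(g_j-g_i)=0$ for every vector $g$. Take $g_h=-\rho$ and $g_j=-1/s_j$ for $j\ne h$. For $i,j\ne h$,

$$(\sigma s_i-\theta s_j)(g_j-g_i)=\sigma\Big(1-\frac{s_i}{s_j}\Big)-\theta\Big(\frac{s_j}{s_i}-1\Big)\le\log\frac{s_j}{s_i}.$$

Using (3), we obtain

$$\sum_{j\ne h}X_{hj}\frac{(\sigma-\theta s_j)^2}{\sigma s_j}\le\sum_{\substack{i,j\ne h\\ i\ne j}}X_{ij}\log\frac{s_j}{s_i}=\sum_{k\ne h}J_{kh}\log t_{kh}.$$

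Sum over $h$ and compare with (18). Both sides must vanish, so $t=t^*$ and $X$ is symmetric.

*Step 2: the matrix $I-\Psi'(t^*)$ is nonsingular.* Let $\zeta=d\log t$ solve the linearized stationarity equations. Let $x$ and $\dot J$ be the induced changes in $\log w$ and $J$. Then

$$\dot J_{ij}/X_{ij}=(\sigma+\theta)(x_j-x_i)-\sigma(\zeta_{ij}-\zeta_{ji}).$$

Since $\dot J$ is antisymmetric with zero row sums,

$$-2\sigma\sum_{i\ne j}\dot J_{ij}\zeta_{ij}=\sum_{i\ne j}\dot J_{ij}^2/X_{ij}\ge0.$$

Linearizing (7) gives, for $k\ne h$,

$$\dot J_{kh}=\theta X_{hk}\zeta_{kh}+(\sigma+\theta)\sum_{i\ne h,k}X_{ik}(\zeta_{kh}-\zeta_{ih}).$$

So $\sum_k\dot J_{kh}\zeta_{kh}\ge\theta\sum_kX_{hk}\zeta_{kh}^2$ for each $h$, with sums over $k\ne h$. It follows that $\zeta=0$.

*Step 3: each $t^*_{\cdot h}$ is the unique best response, and its Hessian is negative definite.* Let $w_h=1$, and let $h$ change log wages by $x$ with $x_h=0$. By concavity of (1), its gain is at most $\sum_it^*_{ih}w_i[q_i(we^x)-q_i(w)]$. Since $X$ is symmetric, this equals $\Phi(0)-\Phi(x)$, where

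$$\Phi(x)=\sum_{j\ne h}X_{hj}\Big(e^{\sigma x_j}-\frac{e^{\theta x_j}}\rho\Big)+\frac2\rho\sum_{\substack{i<j\\i,j\ne h}}X_{ij}\big[\cosh\sigma(x_i-x_j)-\cosh\theta(x_i-x_j)\big].$$

Each term of the first sum has a unique, nondegenerate minimum at $x_j=0$. The second sum is nonnegative and vanishes at $x=0$. This proves both assertions.

*Step 4: large $M$.* By Theorem 1 and Step 1, stationary profiles exist and all converge to $t^*$. By Step 2 and the implicit function theorem, there is exactly one for large $M$. Call it $t^M$.

By Lemma 3, each country $h$ has a best response to $t^M$. By Lemma 2 and Theorem 1, these responses are bounded. Their limit points are best responses to $t^*$, so they converge to $t^*_{\cdot h}$.

By Step 3 and Lemma 1, $u_h$ is strictly concave in its own tariffs on a fixed neighbourhood of $t^*_{\cdot h}$ when $M$ is large. Both the best response and $t^M_{\cdot h}$ are critical points in that neighbourhood, so they coincide. Thus $t^M$ is the unique Nash equilibrium. ∎

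## 5. Conclusion

The basic gravity model guarantees a Nash equilibrium in tariffs only with two countries, or with three countries and a trade elasticity of at most one. Richer models that contain it as a special case can have no general existence theorem outside this range. The first-order conditions are always solvable, so a computed solution has to be checked against large deviations before it can be called an equilibrium.

Our counterexamples use strongly asymmetric trade costs, and they do not show that any particular calibration lacks an equilibrium. High symmetric costs restore both existence and uniqueness. We have not determined whether symmetry alone suffices at moderate trade costs.

## Appendix A. Mathematical Tools

### A.1 A Nonlinear Perron–Frobenius Theorem

Let $F:\mathbb R^N_{++}\to\mathbb R^N_{++}$ be order-preserving and homogeneous of degree one. Draw an arc from $j$ to $k$ if $F_j(w)\to\infty$ when $w_k\to\infty$ and the other coordinates equal one. If this graph is strongly connected, then $F(w)=\mu w$ for some positive vector $w$ and some $\mu>0$ (Gaubert and Gunawardena, 2004).

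### A.2 Irreducible Generators

A *generator* is a square matrix with nonnegative off-diagonal entries and zero row sums. It is *irreducible* if its positive off-diagonal entries form a strongly connected graph. The linear Perron–Frobenius theorem gives three properties of an irreducible generator.

- Its right null space consists of the constant vectors.
- Its left null space is spanned by a strictly positive vector.
- Deleting one row and the corresponding column leaves a nonsingular matrix.

### A.3 The Index Theorem

Let $\Psi$ be a smooth map of $\mathbb R^d_{++}$ into a compact subset of $\mathbb R^d_{++}$. Suppose that $I-\Psi'$ is nonsingular at every fixed point. Then the fixed points are finite in number, and their indices $\operatorname{sign}\det(I-\Psi')$ sum to one. This is the Poincaré–Hopf theorem (Milnor, 1965), applied to $t-\Psi(t)$ on a large smooth convex domain.
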